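# A short proof of the relaxation of bistable solutions for gradient systems in one unbounded spatial dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the system $u_t=-\nabla V(u)+\mathcal Du_{xx}$ on the real line, with a coercive potential $V$ and a constant diffusion matrix $\mathcal D$. A theorem of E. Risler describes the solutions that are close, at the two ends of the line, to local minima of equal depth, and whose localized energy does not tend to $-\infty$. Generically, such a solution approaches a finite chain of stationary profiles drifting apart, and its energy tends to the sum of their energies. We give a short, self-contained proof under the same hypotheses. A single weighted $L^2$ inequality controls both the ends of the line and the time derivative. The central step is a bound on $\int|u_x|^2$, after which the remaining estimates are made at fixed time.

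## 1 Introduction

The subject of this paper is the long-time behaviour of the parabolic system

$$u_t=-\nabla V(u)+\mathcal Du_{xx},\qquad x\in\mathbb R,\quad u(x,t)\in\mathbb R^d,\tag{1.1}$$

where $V\in C^2(\mathbb R^d,\mathbb R)$ and $\mathcal D$ is a symmetric positive definite matrix. Write $|w|_{\mathcal D}^2=w\cdot\mathcal Dw$. Formally, (1.1) is the $L^2$ gradient flow of the energy

$$\int_{\mathbb R}\Big(\tfrac12|u_x|_{\mathcal D}^2+V(u)\Big)\,dx .$$

On the whole line this integral need not converge, and it may decrease without bound, as it does when a travelling front invades a metastable state.

For scalar equations, the study of solutions close to stable equilibria at both ends of space goes back to Fife and McLeod [FM]. For systems there is no comparison principle, and Risler developed a variational approach [R1, R, R2]. The paper [R] treats the case where the localized energy stays bounded from below. Its main result is Theorem 1 below.

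Béthuel, Orlandi and Smets [BOS] obtained quantitative results on relaxation when $V\ge0$, the energy is finite and $\mathcal D$ is the identity. In their setting the energy bounds $\int|u_x|^2$. In the setting of [R] no such bound is available at the outset, since $V$ may drop below its value at the ends of space.

Our purpose is to give a simpler proof of Theorem 1, organized around that missing bound. The only results used without proof are standard local existence and smoothing for semilinear heat equations, and elementary analysis. No lemma of [R] or of its companion papers is used.

## 2 Assumptions, notation, and statement of the results

The definitions and hypotheses of this section are those of [R].

### 2.1 Semi-flow

Throughout, the potential satisfies

$$\liminf_{|v|\to\infty}\frac{v\cdot\nabla V(v)}{|v|^2}>0.\tag{$\mathrm H_{\rm coerc}$}$$

Initial conditions belong to the uniformly local Sobolev space $X=H^1_{\rm ul}(\mathbb R,\mathbb R^d)$, with norm $\sup_y\|\cdot\|_{H^1(y,y+1)}$.

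We use the following standard facts [He, Lu]; after diagonalizing $\mathcal D$, they concern scalar heat equations coupled by a $C^1$ nonlinearity. Each initial condition gives a unique maximal solution $u\in C([0,T),X)$. This solution belongs to $C((0,T),C^2_b)\cap C^1((0,T),C^0_b)$. If it is bounded in $X$, then $T=+\infty$ and

$$\sup_{t\ge1}\Big(\|u(\cdot,t)\|_{C_b^{2,1/2}}+\|u_t(\cdot,t)\|_{C_b^{0,1/2}}\Big)<\infty.\tag{2.1}$$

**Proposition 1 (global bound).** *Every solution is bounded in $X$. Hence it is global and satisfies (2.1).*

### 2.2 Bistable solutions and asymptotic energy

Let $\mathcal M$ be the set of critical points of $V$ with positive definite Hessian, and let $\mathcal M_{\mathfrak v}=\mathcal M\cap V^{-1}(\{\mathfrak v\})$. A solution is *bistable, connecting $m_-\in\mathcal M$ to $m_+\in\mathcal M$*, if

$$\limsup_{x\to\pm\infty}|u(x,t)-m_\pm|\to0\quad\text{as }t\to+\infty .$$

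Its *invasion speeds* are

$$c_{\rm inv}^\pm=\inf\Big\{c>0:\ \sup_{\pm x\ge ct}|u(x,t)-m_\pm|\to0\text{ as }t\to+\infty\Big\}.$$

**Proposition 2 (asymptotic energy).** *Let $u$ be a bistable solution connecting two points of $\mathcal M_{\mathfrak v}$. Its invasion speeds are finite, and there is $\mathcal E_\infty\in[-\infty,+\infty)$ such that, for all $c_\pm>c^\pm_{\rm inv}$,*

$$\int_{-c_-t}^{c_+t}\Big(\tfrac12|u_x|_{\mathcal D}^2+V(u)-\mathfrak v\Big)dx\to\mathcal E_\infty\quad\text{as }t\to+\infty .$$

The number $\mathcal E_\infty$ is the *asymptotic energy* of $u$.

### 2.3 Stationary solutions and standing terraces

Let $\Phi_0(\mathfrak v)$ be the set of solutions $\phi:\mathbb R\to\mathbb R^d$ of $\mathcal D\phi''=\nabla V(\phi)$, constants included, whose limits $\phi(\pm\infty)$ exist and lie in $\mathcal M_{\mathfrak v}$. Set

$$I(\Phi_0(\mathfrak v))=\big\{(\phi(\xi),\phi'(\xi)):\phi\in\Phi_0(\mathfrak v),\ \xi\in\mathbb R\big\},\qquad 
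\mathcal E[\phi]=\int_{\mathbb R}\Big(\tfrac12|\phi'|^2_{\mathcal D}+V(\phi)-\mathfrak v\Big)d\xi .$$

**Definition (standing terrace).** A *standing terrace* connecting $m_-$ to $m_+$ is a function

$$\mathcal T(x,t)=m_++\sum_{i=1}^q\big[\phi_i(x-x_i(t))-m_{i-1}\big],\qquad q\ge0,\tag{2.2}$$

where:

- $m_0=m_+,\ m_1,\dots,\ m_q=m_-$ are points of $\mathcal M_{\mathfrak v}$;
- $\phi_i\in\Phi_0(\mathfrak v)$, with $\phi_i(+\infty)=m_{i-1}$ and $\phi_i(-\infty)=m_i$;
- the $x_i$ are $C^1$ on $[0,+\infty)$, with $x_i'\to0$ and $x_i-x_{i+1}\to+\infty$ as $t\to+\infty$.

Its energy is $\mathcal E[\mathcal T]=\sum_{i=1}^q\mathcal E[\phi_i]$. We number the profiles from right to left, in the order in which the proof finds them.

### 2.4 Generic hypotheses on the potential

For $m\in\mathcal M$, let $\lambda_m$ be half the least eigenvalue of $D^2V(m)$. Let $\delta_m$ be the largest number in $(0,1]$ such that $D^2V\ge\lambda_m\,\mathrm{Id}$ on

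$$B_m=\{v:|v-m|_{\mathcal D}\le\delta_m\}.$$

A profile $\phi\in\Phi_0(\mathfrak v)$ with $\phi(+\infty)=m$ is *normalized* if $|\phi(0)-m|_{\mathcal D}=\delta_m$ and $|\phi(\xi)-m|_{\mathcal D}<\delta_m$ for all $\xi>0$. The two hypotheses are the following.

- $(\mathrm H_{\rm min})$ Every critical point of $V$ at level $\mathfrak v$ belongs to $\mathcal M$.
- $(\mathrm H_{\rm disc})$ The set of normalized profiles in $\Phi_0(\mathfrak v)$ is totally disconnected for the topology of locally uniform convergence.

The second is stated in [R] in two equivalent forms; this is the form used in the proof there.

### 2.5 Main result

**Theorem 1 (Risler [R]).** *Assume $(\mathrm H_{\rm coerc})$. Let $u$ be a bistable solution connecting two points $m_-$ and $m_+$ of $\mathcal M_{\mathfrak v}$, possibly equal, and suppose that $\mathcal E_\infty>-\infty$. Then, with all limits taken as $t\to+\infty$:*

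1. *$\sup_x|u_t(x,t)|\to0$.*
2. *$c^-_{\rm inv}=c^+_{\rm inv}=0$.*
3. *Under $(\mathrm H_{\rm min})$, $\mathcal E_\infty\ge0$ and $\sup_x\operatorname{dist}\big((u,u_x)(x,t),\,I(\Phi_0(\mathfrak v))\big)\to0$.*
4. *Under $(\mathrm H_{\rm min})$ and $(\mathrm H_{\rm disc})$, there is a standing terrace $\mathcal T$ connecting $m_-$ to $m_+$ such that $\sup_x|u(x,t)-\mathcal T(x,t)|\to0$ and $\mathcal E_\infty=\mathcal E[\mathcal T]$.*

### 2.6 Remarks on the proof

**What is simplified.** Four parts of the argument of [R] are replaced.

- The ends of space are controlled in [R, §4] by "firewall" functionals, which decay only up to an error term and are compared with a travelling barrier. Here a suitable moving weight makes the plain $L^2$ norm decay with no error term (Lemma 3). For $\mathcal D=\mathrm{Id}$ one can use the maximum principle instead, as in [R3].
- Conclusion 3 is obtained in [R, §§8, 13] from a series of compactness arguments and a study of the action of stationary solutions with small Hamiltonian. Here three inequalities bound $\int|u_x|^2$ (Proposition 3), and the limit profiles are then identified at once.
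- The energy between profiles is estimated in [R, §9.2] by following firewalls through moving gaps. Here one pointwise inequality is integrated over each gap at a fixed time (Lemma 2 and §8.2).
- The global bound of [R, §12] compares a functional at different points of space. A compactly supported weight on the energy removes that step (§9).

**What is borrowed.** From [R] come the energy on a linearly growing interval, the escape points and their treatment by the implicit function theorem, and the right-to-left extraction of profiles by connectedness. So do the ideas of combining $H_x=u_x\cdot u_t$ with the divergence of $\int dt/t$, and of adding the energy to the $L^2$ norm for the global bound.

The Hamiltonian $H$ is the "discrepancy" of [BOS], where the energy inequality with weight $\chi^2$ also appears. Exponential weights in moving frames are classical [Sa, R1]. Lemma 5 is a uniform Gronwall argument [Te]. The smallness condition in (7.4) is analogous to Cerami's condition [Ce]. Viewing a trajectory as a bounded Palais–Smale family that splits into stationary solutions is also classical: see [Fe] for parabolic equations and [OB] for chains of connecting orbits.

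### 2.7 Organization of the paper

Section 3 contains two elementary inequalities. Sections 4 and 5 prove Proposition 2. Conclusions 1 and 2 are proved in Section 6, conclusion 3 in Section 7, and conclusion 4 in Section 8. Section 9 proves Proposition 1, using only (3.1) and Lemma 1.

## 3 Preliminaries

### 3.1 Lagrangian and Hamiltonian

Subtracting a constant from $V$, we assume $\mathfrak v=0$. Let $\mu$ be the largest eigenvalue of $\mathcal D$. Along a solution, set

$$L=\tfrac12|u_x|_{\mathcal D}^2+V(u),\qquad H=\tfrac12|u_x|_{\mathcal D}^2-V(u).$$

Then

$$L_t=-|u_t|^2+\partial_x(u_t\cdot\mathcal Du_x),\qquad H_x=u_x\cdot u_t.\tag{3.1}$$

The first identity is only used in integrated form. That form does not involve $u_{xt}$ and is justified by mollifying $u$.

### 3.2 Time derivative of a weighted $L^2$ norm

**Lemma 1 (weighted estimate).** *Let $w\in C(C_b^2)\cap C^1(C_b^0)$ solve $w_t=\mathcal Dw_{xx}-f$ on a time interval. Let $\psi(x,t)$ be a positive function in $W^{1,1}(\mathbb R)$, fixed or translated at constant speed, with $\psi_x/\psi$ bounded. Then*

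$$\frac d{dt}\int_{\mathbb R}\psi|w|^2\le\int_{\mathbb R}\Big[\Big(\psi_t+\mu\frac{\psi_x^2}{\psi}\Big)|w|^2-2\psi\,w\cdot f-\psi|w_x|_{\mathcal D}^2\Big].$$

*Proof.* After an integration by parts, the derivative equals

$$\int_{\mathbb R}\big(\psi_t|w|^2-2\psi\,w\cdot f-2\psi|w_x|^2_{\mathcal D}-2\psi_x\,w\cdot\mathcal Dw_x\big).$$

The last term is at most $\psi|w_x|_{\mathcal D}^2+\mu\psi_x^2|w|^2/\psi$. ∎

### 3.3 Convexity near a minimum point

Let $m\in\mathcal M_0$ and $v\in B_m$. Taylor's formula at $m$ and at $v$ gives

$$V(v)\ge\tfrac{\lambda_m}2|v-m|^2,\qquad (v-m)\cdot\nabla V(v)\ge V(v)+\tfrac{\lambda_m}2|v-m|^2\ge\lambda_m|v-m|^2.\tag{3.2}$$

In particular, $m$ is the only critical point in $B_m$.

**Lemma 2 (convexity of the distance).** *Let $u$ be a classical solution of (1.1), possibly stationary, and let $r=\frac12|u-m|^2_{\mathcal D}$. Wherever $u\in B_m$,*

$$r_{xx}+\frac{|u_t|^2}{2\lambda_m}\ \ge\ L\ \ge\ \tfrac12|u_x|_{\mathcal D}^2+\tfrac{\lambda_m}2|u-m|^2 .$$

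*Proof.* We have $r_{xx}=|u_x|_{\mathcal D}^2+(u-m)\cdot\nabla V(u)+(u-m)\cdot u_t$. Apply (3.2) and the inequality $(u-m)\cdot u_t\ge-\frac{\lambda_m}2|u-m|^2-\frac1{2\lambda_m}|u_t|^2$. ∎

## 4 Stability at one end of space

In Sections 4–8, $u$ is a bistable solution connecting $m_-\in\mathcal M_0$ to $m_+\in\mathcal M_0$. Let $\Lambda$ be a Lipschitz constant of $\nabla V$ on a ball containing $m_\pm$ and all values of $u$. Constants $C$ may depend on $u$, but not on $x$ or $t$. Results for the right end apply to the left end through $x\mapsto-x$.

**Lemma 3 (decay ahead of a moving point).** *There are positive constants $\eta,\ell_0,c_0,\rho$ with the following property. If $t_0\ge1$ and $|u(x,t_0)-m_+|\le\eta$ for all $x\ge x_0$, then*

$$|u(x,t)-m_+|\le\rho\,e^{-\lambda_{m_+}(t-t_0)/3}\qquad\text{for } t\ge t_0,\quad x\ge x_0+\ell_0+c_0(t-t_0).$$

*Proof.* Write $w=u-m_+$ and $\lambda=\lambda_{m_+}$. Let $R$ bound $|w|$ and $|w_x|$ for $t\ge1$. Choose $\rho$ such that $|w|\le2\rho$ implies $u\in B_{m_+}$. Set $c_0=\mu+2\Lambda+\lambda$, and choose $\beta>0$ with $c_0\beta+\mu\beta^2\le\lambda$. For $y\in\mathbb R$, define

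$$p=y+c_0(t-t_0),\qquad\psi=\min\big(e^{x-p},e^{-\beta(x-p)}\big),\qquad F_y(t)=\int_{\mathbb R}\psi|w|^2dx .$$

Apply Lemma 1 with $f=\nabla V(u)$. For $x<p$, the integrand on the right is at most

$$(-c_0+\mu+2\Lambda)\,\psi|w|^2=-\lambda\psi|w|^2 .$$

For $x>p$, at points where $u\in B_{m_+}$, it is by (3.2) at most

$$(c_0\beta+\mu\beta^2-2\lambda)\,\psi|w|^2\le-\lambda\psi|w|^2 .$$

Therefore

$$F_y'\le-\lambda F_y\quad\text{as long as } |w|\le2\rho\text{ on }[p,+\infty).\tag{4.1}$$

On the interval of length $|w(p,t)|/(2R)\le\frac12$ ending at $p$, we have $|w|\ge\frac12|w(p,t)|$ and $\psi\ge\frac12$. Hence

$$|w(p,t)|^3\le16R\,F_y(t).\tag{4.2}$$

For $y\ge x_0+\ell_0$, the assumption gives $F_y(t_0)\le\eta^2(1+1/\beta)+R^2e^{-\ell_0}$. Choose $\eta$ and $\ell_0$ so that this bound is at most $\rho^3/(16R)$.

Let $s(t)$ be the supremum of $|w(x,t)|$ over $x\ge x_0+\ell_0+c_0(t-t_0)$. This function is continuous by (2.1), and $s(t_0)\le\rho$ by (4.2). As long as $s\le2\rho$, (4.1) and (4.2) apply to every $y\ge x_0+\ell_0$ and give $s(t)\le\rho e^{-\lambda(t-t_0)/3}$. So $s$ never reaches $2\rho$, and this bound holds for all $t\ge t_0$. ∎

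**Lemma 4 (exponential decay beyond the invasion speed).** *The speed $c^+_{\rm inv}$ is finite. For every $c>c_{\rm inv}^+$ there is $\nu>0$ such that*

$$\sup_{x\ge ct}\big(|u-m_+|+|u_x|+|u_t|\big)=O(e^{-\nu t}).$$

*Proof.* By bistability, Lemma 3 applies for some $(x_0,t_0)$. Hence $c_{\rm inv}^+\le c_0$.

Given $c>c^+_{\rm inv}$, choose $c'\in(c^+_{\rm inv},c)$, and then $\theta\in(0,1)$ with $\theta c'+(1-\theta)c_0<c$. For large $t$, Lemma 3 applies with $t_0=\theta t$ and $x_0=c't_0$. It gives $|u-m_+|\le\rho e^{-\lambda_{m_+}(1-\theta)t/3}$ on $[ct,+\infty)$.

Interpolation with (2.1) on this half-line shows that $u_x$ and $u_{xx}$ are also exponentially small. By (1.1), so is $u_t$. ∎

## 5 Asymptotic energy

From now on, fix $c>\max(c_{\rm inv}^-,c_{\rm inv}^+)$ and set

$$J(t)=[-ct,ct],\qquad E(t)=\int_{J(t)}L\,dx,\qquad\Delta(t)=\int_{J(t)}|u_t|^2dx .$$

*Proof of Proposition 2.* By (3.1) and Lemma 4,

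$$E'(t)=-\Delta(t)+\big[u_t\cdot\mathcal Du_x\big]_{-ct}^{ct}+c\,L(ct,t)+c\,L(-ct,t)=-\Delta(t)+O(e^{-\nu t}).$$

Thus $E(t)+\int_1^t\Delta$ has a finite limit, and $E(t)$ has a limit $\mathcal E_\infty\in[-\infty,+\infty)$. Replacing $J(t)$ by $[-c_-t,c_+t]$ changes the integral by $O(te^{-\nu' t})$ for some $\nu'>0$, again by Lemma 4. ∎

## 6 Finite asymptotic energy implies relaxation

In Sections 6–8 we assume $\mathcal E_\infty>-\infty$. By the preceding proof,

$$\int_1^{+\infty}\Delta(t)\,dt<\infty.\tag{6.1}$$

### 6.1 The time derivative tends to zero

**Lemma 5 (decay of the dissipation).** *We have $\Delta(t)\to0$ and $\sup_x|u_t(x,t)|\to0$.*

*Proof.* Fix $t\ge2$ and the time-independent weight $\psi(x)=\min(1,e^{ct-|x|})$. For $\tau>0$, the difference quotient $w=(u(\cdot,\cdot+\tau)-u)/\tau$ solves $w_s=\mathcal Dw_{xx}-f$ with $|f|\le\Lambda|w|$. By Lemma 1,

$$\frac d{ds}\int_{\mathbb R}\psi|w|^2\le(\mu+2\Lambda)\int_{\mathbb R}\psi|w|^2 .$$

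Integrate from $s\in[t-1,t]$ to $t$, and let $\tau\to0$ by dominated convergence. This gives

$$\Delta(t)\le\int_{\mathbb R}\psi\,|u_t(x,t)|^2dx\le C\int_{\mathbb R}\psi\,|u_t(x,s)|^2dx\le C\Delta(s)+Ce^{-\nu t}.$$

The last step uses Lemma 4 and $\int_{|x|\ge cs}\psi\le2c+2$. Averaging over $s$ and using (6.1), we get $\Delta(t)\to0$.

Since $u_t$ is uniformly Hölder continuous in $x$, it follows that $\sup_{J(t)}|u_t|\to0$. Outside $J(t)$, Lemma 4 applies. ∎

This proves conclusion 1.

### 6.2 Escape points and invasion speeds

Let $m\in\mathcal M_0$ and $0<\delta\le\delta_m$, and let $b(t)$ be continuous for large $t$. The *escape point* associated with $(m,\delta,b)$ is

$$y(t)=\sup\{x\le b(t):|u(x,t)-m|_{\mathcal D}\ge\delta\}\in[-\infty,b(t)].$$

**Lemma 6 (escape points are slow).** *Suppose $b(t)-y(t)\to+\infty$. Then either $y(t)=-\infty$ for all large $t$, or $y$ is finite and $C^1$ for large $t$, with $y'(t)\to0$.*

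*Proof.* Let $r=\frac12|u-m|_{\mathcal D}^2$, and let $t$ be a large time at which $y=y(t)$ is finite. Then $r(y,t)=\delta^2/2$, and $r<\delta^2/2$ on $(y,b(t)]$.

Since $u_x$ is bounded, there is $\sigma\in(0,1]$, independent of $t$, such that $\delta/2\le|u-m|_{\mathcal D}\le\delta$ on $[y,y+\sigma]$. By Lemmas 2 and 5, $r_{xx}\ge\gamma$ on this interval, where $\gamma=\lambda_m\delta^2/(16\mu)$. Hence

$$0\ge r(y+\sigma,t)-r(y,t)\ge\sigma r_x(y,t)+\gamma\sigma^2/2,$$

and so $r_x(y,t)\le-\gamma\sigma/2$.

By the implicit function theorem, the level set $\{r=\delta^2/2\}$ is a $C^1$ graph over the time axis near $(y,t)$. For each small $\epsilon>0$, the strict inequality $r<\delta^2/2$ between $y+\epsilon$ and $b$ persists at nearby times. So this graph is the graph of $y(\cdot)$, and

$$|y'(t)|=|r_t/r_x|\le C\sup_x|u_t(x,t)|.$$

It remains to see that $y$, once finite at a large time $t_1$, stays finite. If it is finite on $[t_1,t_2)$, the bound on $y'$ gives a finite limit $y_*\le b(t_2)$ at $t_2$, with $r(y_*,t_2)=\delta^2/2$. Thus $y$ is finite at $t_2$, and therefore near $t_2$. Finally, $y'\to0$ by Lemma 5. ∎

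*Proof of conclusion 2.* Take $m=m_+$, $b(t)=2ct$, and any $\delta\in(0,\delta_m]$. By Lemma 4, $y(t)\le ct$ for large $t$, so Lemma 6 applies. Either $y=-\infty$ eventually, or $y(t)=o(t)$.

In both cases, for every $c'>0$ and all large $t$, we have $|u-m_+|_{\mathcal D}<\delta$ on $[c't,+\infty)$. Since $\delta$ is arbitrarily small, $c^+_{\rm inv}=0$. The left end is symmetric. ∎

## 7 Approach to the set of bistable stationary solutions

In Sections 7 and 8 we also assume $(\mathrm H_{\rm min})$. By coercivity, the critical points at level $0$ form a compact set. They are nondegenerate, hence isolated, so $\mathcal M_0$ is finite.

### 7.1 Bound on the Dirichlet integral

Set

$$N(t)=\int_{J(t)}|u_x|^2_{\mathcal D}\,dx,\qquad G(t)=\int_{J(t)}|\nabla V(u)|^2dx,\qquad h(t)=\sup_{x\in\mathbb R}|H(x,t)| .$$

**Proposition 3 (bounded Dirichlet integral).** *The functions $N$ and $G$ are bounded on $[1,+\infty)$, $h(t)\to0$, and $\mathcal E_\infty\ge0$.*

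*Proof.* We establish three inequalities and then combine them.

*The Hamiltonian.* By Lemma 4, $H$ tends to $0$ uniformly on $\{|x|\ge ct\}$. Integrating $H_x=u_x\cdot u_t$ from $ct$ gives

$$h\le C\sqrt{N\Delta}+o(1).\tag{7.1}$$

*The gradient of the potential.* Multiply (1.1) by $\nabla V(u)$ and integrate by parts on $J(t)$:

$$G=-\int_{J(t)}\big(D^2V(u)u_x\big)\cdot\mathcal Du_x-\int_{J(t)}\nabla V(u)\cdot u_t+o(1)\le CN+\tfrac12G+\tfrac12\Delta+o(1).$$

Since $\Delta\to0$,

$$G\le CN+o(1).\tag{7.2}$$

*The energy.* There is $h_0>0$ such that $|\nabla V(v)|^2\ge h_0$ whenever $-h_0\le V(v)<0$. Otherwise, by coercivity, a sequence of points with $V<0$ would converge to a critical point at level $0$. That point would not be a local minimum, contrary to $(\mathrm H_{\rm min})$.

Now $V(u)=\frac12|u_x|^2_{\mathcal D}-H\ge-h$. So if $h\le h_0$, then $V(u)\ge-(h/h_0)|\nabla V(u)|^2$ at every point, whatever the sign of $V(u)$. Integrating,

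$$h\le h_0\quad\Longrightarrow\quad E\ge\tfrac12N-\frac h{h_0}\,G.\tag{7.3}$$

*Conclusion.* By (7.2) and (7.3), there is $h_1>0$ such that $h\le h_1$ implies $E\ge\frac14N-o(1)$. By (7.1), there is $\epsilon>0$ such that $N\Delta\le\epsilon$ implies $h\le h_1$ for large $t$. With $N_0=4|\mathcal E_\infty|+1$, we obtain, for all large $t$,

$$N(t)\Delta(t)\le\epsilon\quad\Longrightarrow\quad N(t)<N_0.\tag{7.4}$$

Since $\Delta\to0$, (7.4) shows that $N(t)\ne N_0$ for large $t$. By continuity, $N$ eventually stays on one side of $N_0$.

Suppose it stays above. Then $N\Delta>\epsilon$ by (7.4). But $N(t)\le Ct$ by (2.1), so $\Delta(t)\ge\epsilon/(Ct)$ for large $t$, which contradicts (6.1).

Hence $N$ is bounded. Then $h\to0$ by (7.1), $G$ is bounded by (7.2), and $\mathcal E_\infty\ge0$ by (7.3). ∎

### 7.2 Limit profiles

By (2.1), for any $t_n\to+\infty$ and any $z_n\in\mathbb R$, a subsequence of $u(z_n+\cdot,t_n)$ converges in $C^2_{\rm loc}$. We call its limit a *limit profile*.

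**Lemma 7 (limit profiles are bistable).** *Every limit profile $\phi$ belongs to $\Phi_0(0)$. Moreover, $\frac12|\phi'|^2_{\mathcal D}=V(\phi)$ and $\phi'(\pm\infty)=0$.*

*Proof.* By Lemma 5, $\phi$ is stationary. Since $h\to0$, it satisfies $\frac12|\phi'|_{\mathcal D}^2=V(\phi)$.

The function $|\phi'|_{\mathcal D}^2+|\nabla V(\phi)|^2$ has integral at most $\sup(N+G)$ on every bounded interval. Indeed, the part of the translated interval lying outside $J(t_n)$ contributes $o(1)$, by Lemma 4. This function is therefore integrable. It is also Lipschitz, so it tends to $0$ at $\pm\infty$.

Thus $\phi'$, $\nabla V(\phi)$ and $V(\phi)$ all tend to $0$ at $\pm\infty$. At each end, the accumulation points of $\phi$ form a nonempty connected subset of the finite set $\mathcal M_0$, hence a single point. ∎

*Proof of conclusion 3.* The inequality $\mathcal E_\infty\ge0$ is part of Proposition 3. For any $z_n$ and $t_n\to+\infty$, Lemma 7 shows that a subsequence of $(u,u_x)(z_n,t_n)$ converges to a point $(\phi(0),\phi'(0))$ of $I(\Phi_0(0))$. This gives the uniform convergence of the distance to $0$. ∎

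## 8 Convergence to a standing terrace and value of the asymptotic energy

Assume in addition $(\mathrm H_{\rm disc})$.

### 8.1 Construction of the terrace

Start from $m_0=m_+$ and $b_0(t)=2ct$. At step $i\ge1$, write $m=m_{i-1}$, and let $x_i(t)$ be the escape point associated with $(m,\delta_m,b_{i-1})$. We maintain the property

$$b_{i-1}(t)-x_i(t)\to+\infty,\tag{8.1}$$

which holds for $i=1$ by Lemma 4. If $x_i=-\infty$ for large $t$, stop and set $q=i-1$. Otherwise, by Lemma 6, $x_i$ is $C^1$ for large $t$ and $x_i'\to0$. In particular $x_i(t)=o(t)$.

*Convergence to one profile.* Let $\phi$ be a limit profile of $u(x_i(t)+\cdot,t)$. By (8.1), $|\phi(0)-m|_{\mathcal D}=\delta_m$ and $\phi([0,+\infty))\subset B_m$. By Lemma 7, $\phi(+\infty)$ is a critical point in $B_m$, so it equals $m$.

By Lemma 2, $|\phi-m|_{\mathcal D}^2$ is convex on $[0,+\infty)$. Since it tends to $0$, it is smaller than $\delta_m^2$ on $(0,+\infty)$. Thus $\phi$ is normalized.

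The curve $t\mapsto u(x_i(t)+\cdot,t)$ is continuous and relatively compact for locally uniform convergence. Its accumulation points as $t\to+\infty$ therefore form a connected set. By $(\mathrm H_{\rm disc})$, this set is a single profile $\phi_i$. With (2.1), we get

$$u(x_i(t)+\cdot,t)\to\phi_i\quad\text{in }C^1_{\rm loc}.\tag{8.2}$$

*The next step.* Put $m_i=\phi_i(-\infty)$. Choose $\ell_i>0$ such that $\phi_i((-\infty,-\ell_i])$ lies in the interior of $B_{m_i}$, and set $b_i=x_i-\ell_i$. By (8.2), property (8.1) holds at step $i+1$. In particular $x_i-x_{i+1}\to+\infty$.

*The process stops.* By Lemma 7, $\mathcal E[\phi_j]=\int_{\mathbb R}|\phi_j'|^2_{\mathcal D}$. For fixed $\ell$ and large $t$, the intervals $[x_j-\ell,x_j+\ell]$, $j\le i$, are disjoint and contained in $J(t)$. Using (8.2) and then letting $\ell\to\infty$, we find

$$\sum_{j\le i}\mathcal E[\phi_j]\le\sup N .$$

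On the other hand, by Lemma 7 and (3.2),

$$|\phi_j'(0)|_{\mathcal D}^2=2V(\phi_j(0))\ge\min_{m\in\mathcal M_0}\lambda_m\delta_m^2/\mu>0,$$

and $\phi_j''$ is bounded independently of $j$ by (2.1). So the energies $\mathcal E[\phi_j]$ have a common positive lower bound, and $q$ is finite.

For large $t$ we then have $u\in B_{m_q}$ on $(-\infty,b_q(t)]$. Since $u(-ct,t)\to m_-$, the critical point $m_-$ lies in $B_{m_q}$, and so $m_q=m_-$. Extend the $x_i$ to $C^1$ functions on $[0,+\infty)$. Formula (2.2) now defines a standing terrace $\mathcal T$ connecting $m_-$ to $m_+$.

### 8.2 Estimate between the profiles

Fix $\ell$ larger than all the $\ell_i$. Below, $\omega(\ell)$ denotes quantities that do not depend on $t$ and tend to $0$ as $\ell\to\infty$.

For large $t$, the *cores* $K_i=[x_i-\ell,x_i+\ell]$, $1\le i\le q$, divide the rest of $J(t)$ into closed *gaps* $\Gamma_0,\dots,\Gamma_q$, numbered from right to left. Each gap has length at least $1$. If $q=0$, then $\Gamma_0=J(t)$. Since $\Gamma_i\subset(x_{i+1},b_i]$, we have $u\in B_{m_i}$ on $\Gamma_i$.

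Integrating Lemma 2 over $\Gamma_i$ gives

$$\int_{\Gamma_i}\Big(\tfrac12|u_x|^2_{\mathcal D}+\tfrac{\lambda_{m_i}}2|u-m_i|^2\Big)\le\int_{\Gamma_i}L\le\Big[(u-m_i)\cdot\mathcal Du_x\Big]_{\partial\Gamma_i}+\frac{\Delta(t)}{2\lambda_{m_i}}.$$

Each endpoint of $\Gamma_i$ is either $\pm ct$, where $u_x\to0$, or some $x_j\pm\ell$, where $u_x\to\phi_j'(\pm\ell)$. Recall that $\phi_j'(\pm\infty)=0$ and $\Delta\to0$. So the right-hand side has upper limit at most $\omega(\ell)$. The embedding $H^1\subset L^\infty$ has a uniform constant on intervals of length at least $1$. Hence

$$\limsup_{t\to+\infty}\Big(\Big|\int_{\Gamma_i}L\Big|+\sup_{\Gamma_i}|u-m_i|\Big)\le\omega(\ell).\tag{8.3}$$

*Proof of conclusion 4.* We first compare $u$ and $\mathcal T$.

- On $K_i$, both $u$ and $\mathcal T$ differ from $\phi_i(\cdot-x_i)$ by $o(1)$. This follows from (8.2) for $u$, and from the separation of the $x_j$ for $\mathcal T$.
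- On $\Gamma_i$, both are within $\omega(\ell)+o(1)$ of $m_i$. This follows from (8.3) for $u$, and from the limits of the $\phi_j$ at $\pm\infty$ for $\mathcal T$.
- On $\{\pm x\ge ct\}$, both tend uniformly to $m_\pm$.

Thus $\limsup_{t\to+\infty}\sup_x|u-\mathcal T|\le\omega(\ell)$. Next, split $E(t)$ into cores and gaps, and let $t\to+\infty$. By (8.2) and (8.3),

$$\Big|\mathcal E_\infty-\sum_{i=1}^q\int_{-\ell}^{\ell}\Big(\tfrac12|\phi_i'|^2_{\mathcal D}+V(\phi_i)\Big)d\xi\Big|\le\omega(\ell).$$

Letting $\ell\to\infty$ in these two estimates gives $\sup_x|u-\mathcal T|\to0$ and $\mathcal E_\infty=\mathcal E[\mathcal T]$. ∎

## 9 Global bound for the semi-flow

*Proof of Proposition 1.* Let $u$ be a maximal solution on $[0,T)$. By $(\mathrm H_{\rm coerc})$, $V$ is bounded from below, and there are $\varepsilon,K>0$ such that $v\cdot\nabla V(v)\ge\varepsilon|v|^2-K$ for all $v$.

Put $\kappa=\sqrt{\varepsilon/\mu}$. Fix a smooth, compactly supported function $\chi_0$, positive on $[0,1]$ and small enough that $2\mu\chi_0'(x)^2\le e^{-\kappa|x|}$. For $y\in\mathbb R$, let $\psi=e^{-\kappa|x-y|}$ and $\chi=\chi_0(x-y)$, and define

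$$P(t)=\int_{\mathbb R}\psi\big(\varepsilon|u|^2+|u_x|^2_{\mathcal D}\big),\qquad F(t)=\int_{\mathbb R}\Big(\psi|u|^2+\chi^2\,(L-\min V)\Big).$$

Lemma 1 and (3.1) give, respectively,

$$\frac d{dt}\int_{\mathbb R}\psi|u|^2\le\frac{4K}\kappa-P,$$

$$\frac d{dt}\int_{\mathbb R}\chi^2L=-\int_{\mathbb R}\big(\chi^2|u_t|^2+2\chi\chi'\,u_t\cdot\mathcal Du_x\big)\le\int_{\mathbb R}\chi'^2|\mathcal Du_x|^2\le\frac P2 .$$

Hence $F'\le4K/\kappa-P/2$.

At any time when $F'>0$, we therefore have $P\le8K/\kappa$. This bounds $\int\psi|u|^2$, and also the $H^1$ norm of $u$ on an interval containing the support of $\chi$. It thus bounds $u$ and $V(u)$ on that interval. So $F\le F_*$ at such a time, with $F_*$ independent of $y$ and $t$.

It follows that $F(t)\le\max(F(0),F_*)$ on $[0,T)$. Finally, $F(0)$ is bounded uniformly in $y$ because $u(\cdot,0)\in X$, and $\|u(\cdot,t)\|^2_{H^1(y,y+1)}\le CF(t)$. So $u$ is bounded in $X$. ∎

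This completes the proof of Theorem 1.
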